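\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[pdfpagemode=UseNone]{hyperref}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{\textbf{A Short Proof of the Finite-Rank Property\\ for Somos Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Somos sequences of order $6$ have diamond rank at most $4$, and those of order $7$ have half-diamond rank at most $4$. The earlier proofs rely either on large machine computations or, for order $6$, on Prym varieties. We prove both results at once by applying the inverse function theorem at one explicit solution of the recurrence. We then deduce Beluhov's extension to pairs of twinned sequences, with a simple explicit condition in place of genericity. Every step can be checked by hand. \end{abstract}

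\section{Introduction} \label{intro}

Fix $n \in \{6, 7\}$. A \emph{Somos sequence} of order $n$, with \emph{coefficients} $\ba = (a_1, a_2, a_3) \in \CC^3$, is a sequence $s$ of complex numbers, indexed by a finite or infinite interval of integers, which obeys
\[s_is_{i + n} = a_1s_{i + 1}s_{i + n - 1} + a_2s_{i + 2}s_{i + n - 2} + a_3s_{i + 3}s_{i + n - 3}. \tag{\textbf{S}}\]

This is a linear relation between products $s_is_j$ with a common value of $i + j$, and its coefficients depend only on $i - j$. It turns out to force a great many other relations of the same kind. We describe them in the language of Beluhov \cite{B}.

For two sequences $s$ and $t$, let $s \times t$ be the matrix $(s_it_j)$. Take two sets of integers, called \emph{offsets}, with all offsets of one parity. As $d$ runs through the first set and $e$ through the second, the products
\[s_{(e + d)/2} \, t_{(e - d)/2}\]
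form a \emph{diamond sub-matrix} of $s \times t$, provided that they are all defined. It is a \emph{half-diamond sub-matrix} if at least one of the two sets lies in a single residue class modulo $4$. The matrix $s \times t$ has \emph{diamond rank} at most $4$ when all of its $5 \times 5$ diamond sub-matrices are singular, and likewise for the \emph{half-diamond rank}.

\begin{theorem} \label{one} Let $s$ be a Somos sequence of order $n$ with nonzero terms. If $n = 6$, then $s \times s$ has diamond rank at most $4$. If $n = 7$, then $s \times s$ has half-diamond rank at most $4$. \end{theorem}

Two proofs precede ours. For order $6$, Hone \cite{H} constructed solutions of (\textbf{S}) from sigma functions of genus two. Fedorov and Hone \cite{FH} showed that a generic solution is of this form, by way of a Lax pair, a spectral curve of genus four, and its Prym variety. From this Ustinov derived the rank bound; see the account in \cite[Section 1]{B}.

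Beluhov \cite[Theorems 1 and 3]{B} found an algebraic proof, which also settled order $7$ for the first time. It is computer-assisted. Its ingredients include ideal membership certificates for polynomials with $687$ and $3989$ terms, a number of resultants and discriminants, and the inspection of several thousand determinants over finite fields. Related bounds for coupled pairs of sequences appear in \cite{B2}.

The proof in \cite{B} passes through a statement about two sequences. In each order, the recurrence has two conserved quantities $F$ and $G$, which we write out in Section \ref{inv}. Two Somos sequences with nonzero terms are \emph{twins} if they have the same order, the same coefficients, and the same values of $F$ and $G$.

\begin{theorem} \label{two} Let $s$ and $t$ be twins of order $n$, with $a_1a_3 \neq 0$. If $n = 6$, then $s \times t$ has diamond rank at most $4$. If $n = 7$ and $a_3s_1s_5 + a_1a_2s_3^2 \neq 0$, then $s \times t$ has half-diamond rank at most $4$. \end{theorem}

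Theorems 2 and 4 of \cite{B} assert these conclusions generically, that is, away from the zeros of some nonzero polynomial in $\ba$, $s_1$, $\ldots$, $s_{n - 2}$, $t_0$, $\ldots$, $t_{n - 1}$. So both are contained in Theorem \ref{two}.

Our method is as follows. We write down a double series $\theta_i$ with $n + 4$ parameters. It satisfies the rank bound because $\ZZ^2$ has four residue classes modulo $2$. For the same reason, four conditions on the parameters make it satisfy (\textbf{S}). This leaves $n$ parameters, one for each initial term. To turn the count into a proof, we need one point at which a certain derivative is invertible, and we find it where the series collapses to four terms. The series then accounts for an open set of Somos sequences. This is enough, since Theorem \ref{one} is a collection of identities between rational functions.

For Theorem \ref{two}, we reverse the order of deduction in \cite{B}. Every shift of $t$ is a twin of $t$, and for these twins the conclusion is Theorem \ref{one}. A second count shows that a polynomial identity which holds for all shifts must hold for the other twins, too.

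Several of the ingredients are old. The series is a theta series of genus two, and Lemma \ref{prod} is its classical addition formula, though we need nothing from the theory of such functions. Somos \cite{S} gave series of this type, with numerical constants, for the sequences of orders $6$ and $7$ whose coefficients and initial terms all equal $1$; Elkies \cite{E} gave a theta formula in order $5$. The four-term solution is a two-soliton solution in the sense of Hirota \cite{Hi}. Reducing a bilinear equation to four conditions on a theta series, with solitons as a limiting case, is the direct method of Nakamura \cite{N}. What we add is the use of the inverse function theorem in place of the reconstruction in \cite{FH}, and the passage from one sequence to twins.

Section \ref{init} collects some conventions. Sections \ref{series} and \ref{single} prove Theorem \ref{one}. Section \ref{inv} presents the invariants, and Section \ref{twins} proves Theorem \ref{two}. Section \ref{high} notes where the method stops.

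\section{Initial Observations} \label{init}

To handle both orders together, we use the name \emph{test minor} for the determinant of a $5 \times 5$ diamond sub-matrix when $n = 6$, and of a $5 \times 5$ half-diamond sub-matrix when $n = 7$. Both theorems say that all test minors vanish.

We set $a_0 = -1$. As in \cite{B}, we take the indices of a Somos sequence to include $0$, $1$, $\ldots$, $n - 1$, and we call $\bs = (s_0, \ldots, s_{n - 1})$ its \emph{seed}. (Shorter sequences have no test minors.)

Running (\textbf{S}) in both directions from indeterminate coefficients and an indeterminate seed produces rational functions $S_i(\ba, \bs)$ for all $i \in \ZZ$. No division by zero occurs, as these functions are positive at positive arguments. If $s$ is a Somos sequence with nonzero terms and $i$ is one of its indices, then by induction $S_i$ is regular at the coefficients and seed of $s$, with value $s_i$.

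A \emph{rescaling} replaces $s_i$ with $A_iB^is_i$. Here $A_i$ and $B$ are nonzero, $A_i$ is constant if $n = 6$, and $A_i$ depends only on the parity of $i$ if $n = 7$. Rescalings preserve (\textbf{S}).

\begin{lemma} \label{scale} Rescaling $s$ or $t$ multiplies each test minor of $s \times t$ by a nonzero number. \end{lemma}

\begin{myproof} Once a square root of $B$ is fixed, $B^{(e \pm d)/2}$ is a function of $d$ times a function of $e$. In a half-diamond sub-matrix, the parity of $(e \pm d)/2$ depends on only one of $d$ and $e$. So the rows and the columns are simply multiplied by nonzero numbers. \end{myproof}

We will use repeatedly the \emph{independence of exponentials}: over a field of characteristic zero, the sequences $i \mapsto i^mz^i$, for distinct pairs $(m, z)$ with $m \ge 0$ an integer and $z \neq 0$, are linearly independent.

\section{The Series} \label{series}

Let $R(i, k, l)$ be a complex polynomial of degree at most $2$ with no terms in $k^2$ or $l^2$. It has eight coefficients. Let $Q$ be its homogeneous quadratic part, and let $\rho$ be the coefficient of $kl$. Define
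\[\theta_i = \exp\big(\nu(-1)^i\big) \sum_{k, l \in \ZZ} p^{k(k - 1)/2} \, q^{l(l - 1)/2} \exp R(i, k, l),\]
where $0^0 = 1$, and where $\nu = 0$ if $n = 6$. The parameters are $p$, $q$, the coefficients of $R$, and also $\nu$ if $n = 7$. Together they form a point $\omega \in \CC^{n + 4}$. For $\varepsilon \in \{0, 1\}^2$, define further
\begin{align*}
f_\varepsilon(e) &= \sum_{(k, l) \equiv \varepsilon \bmod 2} p^{\lfloor (k - 1)^2/4 \rfloor} \, q^{\lfloor (l - 1)^2/4 \rfloor} \exp 2R(e/2, k/2, l/2),\\
g_\varepsilon(d) &= \sum_{(k, l) \equiv \varepsilon \bmod 2} p^{\lfloor k^2/4 \rfloor} \, q^{\lfloor l^2/4 \rfloor} \exp \tfrac{1}{2}Q(d, k, l).
\end{align*}

We keep $\omega$ in the open set where $|p|, |q| < \exp(-|\rho|)$. Since $|kl| \le (k^2 + l^2)/2$, the terms of each series are then $O(\exp(-\delta(k^2 + l^2)))$ for some $\delta > 0$, locally uniformly in $\omega$. So all of these series converge absolutely to holomorphic functions of $\omega$.

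\begin{lemma} \label{prod} If $\nu = 0$, then $\theta_i\theta_j = \sum_\varepsilon f_\varepsilon(i + j) \, g_\varepsilon(i - j)$ for all $i$ and $j$. \end{lemma}

\begin{myproof} Multiply the term $(k, l)$ of $\theta_i$ by the term $(k', l')$ of $\theta_j$. With $x = (i, k, l)$ and $x' = (j, k', l')$, we have
\[R(x) + R(x') = 2R\Big(\frac{x + x'}{2}\Big) + \frac{1}{2}Q(x - x').\]
We also have
\[\frac{k(k - 1)}{2} + \frac{k'(k' - 1)}{2} = \Big\lfloor \frac{(k + k' - 1)^2}{4} \Big\rfloor + \Big\lfloor \frac{(k - k')^2}{4} \Big\rfloor,\]
as exactly one of the two squares is odd, and similarly for $l$ and $l'$. So our product equals the term $(k + k', l + l')$ of $f_\varepsilon(i + j)$ times the term $(k - k', l - l')$ of $g_\varepsilon(i - j)$, where $\varepsilon$ is the common class of these two vectors modulo $2$. Every pair of congruent vectors arises exactly once in this way. \end{myproof}

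There are two consequences. First, when $\nu = 0$, each diamond sub-matrix of $\theta \times \theta$ is a sum of four matrices of rank at most $1$. Changing $\nu$ is a rescaling. Hence \emph{all test minors of $\theta \times \theta$ vanish}, whatever the parameters. Second,
\begin{equation} \label{res}
\sum_{j = 0}^3 a_j\theta_{i + n - j}\theta_{i + j} = \sum_\varepsilon f_\varepsilon(2i + n)E_\varepsilon, \qquad \text{where} \quad E_\varepsilon(\ba, \omega) = \sum_{j = 0}^3 a_jg_\varepsilon(n - 2j).
\end{equation}
(When $n = 7$, the two indices in each product have opposite parities, and so $\nu$ cancels.) Hence \emph{$\theta$ satisfies} (\textbf{S}) \emph{whenever the four numbers $E_\varepsilon$ vanish}.

\section{One Sequence} \label{single}

We need one explicit solution of the four equations $E_\varepsilon = 0$. Define real coefficients $\ba^\circ$ by
\[\sum_{j = 0}^3 a^\circ_j(z^j + z^{n - j}) = -(z - 1)^2(z + 1)^{n - 6}(z - 2)(z - \tfrac{1}{2})(z - 3)(z - \tfrac{1}{3}).\]
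This is possible because the right-hand side is palindromic of degree $n$, with leading coefficient $-1$. For $z > 0$, let $\chi(z)$ be this polynomial divided by $z^{n/2}$. Both $\chi(3/2)$ and $\chi(6)$ are negative, and so
\[r = -\chi(3/2)/\chi(6) < 0.\]

Take $p = q = \nu = 0$ and $R = k \log X + l \log Y + ik \log 2 + il \log 3 + \rho kl$, where $\exp \rho = r$ and $XY \neq 0$. Then $\theta_i$ becomes
\[h_i(X, Y) = 1 + 2^iX + 3^iY + 6^irXY.\]
In $g_\varepsilon$, only the terms with $|k|, |l| \le 1$ survive. So, at $\ba = \ba^\circ$, the four numbers $E_\varepsilon$ are
\[\chi(1)/2, \qquad \chi(2), \qquad \chi(3), \qquad \exp(\rho/2)\chi(6) + \exp(-\rho/2)\chi(3/2),\]
and all of them vanish. Thus $h(X, Y)$ satisfies (\textbf{S}) with coefficients $\ba^\circ$, identically in $X$ and $Y$.

Let $\omega^\circ$ be the point just described, with $X = 1$ and $Y = \sqrt{-1}$. Denote the corresponding sequence by $s^\circ$ and its seed by $\bs^\circ$. The real part of $s^\circ_i$ is $1 + 2^i$, and so all terms of $s^\circ$ are nonzero.

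Below, a dot denotes the derivative at $(\ba^\circ, \omega^\circ)$ along a tangent vector $(\dot\ba, \dot\omega)$.

\begin{lemma} \label{der} If $\dot\theta_i = 0$ for all $i$, then $\dot\omega = 0$. \end{lemma}

\begin{myproof} Let $T_{kl}(i)$ be the value of $\exp R(i, k, l)$ at $\omega^\circ$. It is a nonzero constant times $(2^k3^l)^i$. Termwise differentiation gives
\[\dot\theta_i = \sum_{k, l \in \{0, 1\}} \big(\dot R(i, k, l) + \dot\nu(-1)^i\big)T_{kl}(i) + \dot p \sum_{\substack{k \in \{-1, 2\}\\ l \in \{0, 1\}}} T_{kl}(i) + \dot q \sum_{\substack{k \in \{0, 1\}\\ l \in \{-1, 2\}}} T_{kl}(i).\]
The numbers $\pm 2^k3^l$ are pairwise distinct. By the independence of exponentials, $\dot p = \dot q = \dot\nu = 0$, and $\dot R(i, k, l) = 0$ for all $i$ whenever $k, l \in \{0, 1\}$. As $\dot R$ has degree at most $1$ in each of $k$ and $l$, it is the zero polynomial. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{one}] Write $E$ for the vector of the four $E_\varepsilon$, and consider the holomorphic map
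\[\Xi(\ba, \omega) = (\ba, E, \theta_0, \ldots, \theta_{n - 1})\]
from an open subset of $\CC^{n + 7}$ to $\CC^{n + 7}$. It sends $(\ba^\circ, \omega^\circ)$ to $(\ba^\circ, 0, \bs^\circ)$.

We claim that its derivative at this point is invertible. Take a tangent vector in the kernel, so that $\dot\ba = 0$, $\dot E = 0$, and $\dot\theta_0 = \cdots = \dot\theta_{n - 1} = 0$. Since $E$ itself vanishes at our point, differentiating (\ref{res}) yields
\[\sum_{j = 0}^3 a^\circ_j\big(s^\circ_{i + j}\dot\theta_{i + n - j} + s^\circ_{i + n - j}\dot\theta_{i + j}\big) = 0.\]
This is a linear recurrence of order $n$ for $\dot\theta$, and its outermost coefficients $-s^\circ_i$ and $-s^\circ_{i + n}$ are nonzero. So $\dot\theta_i = 0$ for all $i$, and the claim follows from Lemma \ref{der}.

By the inverse function theorem, for every $(\ba, \bs)$ near $(\ba^\circ, \bs^\circ)$ there is an $\omega$ near $\omega^\circ$ with $\Xi(\ba, \omega) = (\ba, 0, \bs)$. The corresponding $\theta$ is a Somos sequence with coefficients $\ba$ and seed $\bs$.

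Now fix a test minor of $S \times S$, and a finite interval containing both the indices it involves and those of the seed. For $(\ba, \bs)$ close enough to $(\ba^\circ, \bs^\circ)$, the terms of $\theta$ on this interval are nonzero, and therefore equal to $S_i(\ba, \bs)$. So the value of our minor is a test minor of $\theta \times \theta$, which is zero. A rational function which vanishes on a nonempty open set vanishes identically. Thus all test minors of $S \times S$ are zero, and it remains to evaluate them at the coefficients and seed of the given sequence. \end{myproof}

\section{The Invariants} \label{inv}

From here on, we write $(a, b, c)$ for $(a_1, a_2, a_3)$. The \emph{ratios} of a sequence $s$ with nonzero terms are
\[u_i = \frac{s_{i - 1}s_{i + 1}}{s_i^2} \quad \text{if } n = 6, \qquad\qquad u_i = \frac{s_{i - 1}s_{i + 2}}{s_is_{i + 1}} \quad \text{if } n = 7.\]
Two sequences have the same ratios exactly when one is a rescaling of the other. The ratios of the seed are $\bu = (u_1, u_2, u_3, u_4)$. We abbreviate products by $u_{12} = u_1u_2$, $u_{234} = u_2u_3u_4$, and so on, and we put
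\[w_i = b + \frac{c}{u_i}, \qquad \Gamma = \frac{w_2w_3}{u_{1234}}, \qquad \Lambda = \frac{1}{u_{12}} + \frac{1}{u_{23}} + \frac{1}{u_{34}}.\]
In terms of the ratios, (\textbf{S}) consists of the equation $u_1u_5 = N$ and its shifts, where
\[N = \frac{a}{u_{234}} + \frac{w_3}{u_{234}^2} \quad \text{if } n = 6, \qquad\qquad N = \frac{a}{u_3} + \frac{w_3}{u_{234}} \quad \text{if } n = 7.\]

The invariants $F = F_n$ and $G = G_n$ which define twins are those of \cite[Section 5]{B}; see also \cite{H, FH} for order $6$ and \cite{FoH} for order $7$. Rewritten in the ratios, with sums over $1 \le i \le 4$, they are
{\allowdisplaybreaks \begin{align*}
F_6 &= bu_{1234} + c(u_{123} + u_{234}) + ab\sum \frac{1}{u_i} + ac\Lambda + \Gamma,\\
G_6 &= cu_{23}u_{1234} + ab(u_{12} + u_{23} + u_{34}) + ac\Big(\frac{u_{12}}{u_4} + \frac{u_{34}}{u_1}\Big)\\*
&\qquad + \frac{a^2w_2 + c^2}{u_{123}} + \frac{a^2w_3 + c^2}{u_{234}} + bc\Lambda + \frac{a\Gamma}{u_{23}},\\
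F_7 &= c(u_{123} + u_{234}) + ab\sum u_i + ac\Big(\frac{u_1}{u_4} + \frac{u_4}{u_1}\Big)\\*
&\qquad + a^2b\Big(\frac{1}{u_{13}} + \frac{1}{u_{24}}\Big) + (a^2c + c^2)\Big(\frac{1}{u_{123}} + \frac{1}{u_{234}}\Big) + bc\Lambda + a\Gamma,\\
G_7 &= cu_{1234} + ab(u_{13} + u_{14} + u_{24}) + ac\Big(\frac{u_{13}}{u_4} + \frac{u_{24}}{u_1} + \sum u_i\Big) + (a^2b + bc)\sum \frac{1}{u_i}\\*
&\qquad + a^2b\Big(\frac{u_2}{u_{13}} + \frac{u_3}{u_{24}}\Big) + (a^2c + c^2)\Big(\frac{1}{u_{13}} + \frac{1}{u_{24}}\Big) + a^2c\Lambda + a(u_2 + u_3)\Gamma.
\end{align*}}

For completeness, we check that they are conserved.

\begin{lemma} \label{cons} If $H \in \{F, G\}$ and $u_1u_5 = N$, then $H(u_1, u_2, u_3, u_4) = H(u_2, u_3, u_4, u_5)$. \end{lemma}

\begin{myproof} Collect powers of $u_1$, so that $H = u_1H_+ + H_0 + H_-/u_1$. The outer coefficients are as follows:
\[\renewcommand{\arraystretch}{1.25} \begin{array}{c|l|l}
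H & H_+ & H_-\\ \hline
F_6 & u_{234}w_4 & aw_2 + w_2w_3/u_{234}\\
G_6 & cu_{23}u_{234} + au_2w_4 & acu_{34} + cw_3/u_2 + a^2w_2/u_{23} + aw_2w_3/(u_{23}u_{234})\\
F_7 & cu_{23} + aw_4 & acu_4 + cw_3/u_2 + a^2w_2/u_3 + aw_2w_3/u_{234}\\
G_7 & cu_{234} + a(u_3 + u_4)w_4 & acu_{24} + cw_3 + a^2(u_2 + u_3)w_2/u_3 + a(u_2 + u_3)w_2w_3/u_{234}
\end{array}\]
Let a star denote the exchange of $u_2$ and $u_4$. In each row, $H_- = NH_+^*$. Also, by inspection, $H_0^* = H_0$ and $N^* = N$. So both $H(u_1, u_2, u_3, u_4)$ and $H(u_5, u_4, u_3, u_2)$ equal $u_1H_+ + H_0 + u_5H_+^*$. Finally, each formula for $H$ is visibly unchanged when the order of its four arguments is reversed. \end{myproof}

\section{Twins} \label{twins}

Let $u_i$ and $v_i$ be the ratios of $s$ and $t$, and let $\bv = (v_1, v_2, v_3, v_4)$. Following \cite{B}, we express twinning as the vanishing of
\[U = u_1u_4\big(F(\bu) - F(\bv)\big) \qquad \text{and} \qquad V = u_1u_4\big(G(\bu) - G(\bv)\big).\]
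We regard $U$ and $V$ as polynomials in $u_1$ and $u_4$, of degree at most $2$ in each, whose coefficients depend on the remaining variables $\tau = (\ba, u_2, u_3, \bv)$. Let $\KK = \CC(\tau)$.

Informally, the plan is to show that there are at most six twins for a given $\tau$, while the shifts of $t$ already account for six. The number six, as eight solutions of $U = V = 0$ less two spurious ones, was found in \cite{B} by computing resultants. We begin with the upper bound.

\begin{lemma} \label{cop} Give $\tau$ a value in any field, with $u_2$, $u_3$, and all $v_i$ nonzero. Suppose that $ac \neq 0$ and, if $n = 7$, that $cu_{23} + ab \neq 0$. Then $U$ and $V$ are coprime. \end{lemma}

\begin{myproof} By the table, the coefficients $U_2$ and $V_2$ of $u_1^2$ in $U$ and $V$ are
\begin{align*}
U_2 &= u_{23}u_4(bu_4 + c), & V_2 &= cu_{23}^2u_4^2 + au_2(bu_4 + c) & &\text{if } n = 6,\\
U_2 &= cu_{23}u_4 + a(bu_4 + c), & V_2 &= u_4U_2 + au_3(bu_4 + c) & &\text{if } n = 7.
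\end{align*}
These nonzero polynomials in $u_4$ are coprime, since a common root would satisfy $u_4 = bu_4 + c = 0$. We see also that the monomial $u_1^2u_4^2$ occurs in $V$. So any factor of $V$, of degree $k$ in $u_1$ and $l$ in $u_4$, contains the monomial $u_1^ku_4^l$. Its leading coefficient with respect to $u_1$ thus has degree $l$. For a common factor of $U$ and $V$, this coefficient divides both $U_2$ and $V_2$, whence $l = 0$. By the reversal symmetry of $F$ and $G$, also $k = 0$. \end{myproof}

\begin{lemma} \label{upper} Any seven elements of $\KK[u_1, u_4]$ have a nontrivial $\KK$-linear combination $W$ such that $u_1u_4W = AU + BV$ for some $A, B \in \KK[u_1, u_4]$. \end{lemma}

\begin{myproof} Let $\mathcal{P}_m$ be the space of polynomials of degree less than $m$ in each variable, with $m$ large. By Lemma \ref{cop}, the kernel of the map $(A, B) \mapsto AU + BV$ from $\mathcal{P}_{m - 2} \times \mathcal{P}_{m - 2}$ to $\mathcal{P}_m$ consists of the pairs $(CV, -CU)$ with $C \in \mathcal{P}_{m - 4}$. So its image $\mathcal{I}$ has codimension $m^2 - 2(m - 2)^2 + (m - 4)^2 = 8$.

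As a function of $u_4$, the expression $N$ has a nonzero root $z \in \KK$. Since $H_- = NH_+^*$, both $U$ and $V$ vanish at $(u_1, u_4) = (0, z)$. By reversal, they also vanish at some point $(z', 0)$. The elements of $\mathcal{P}_m$ which vanish at these two points form a subspace of codimension $2$, in which $\mathcal{I}$ has codimension $6$. This subspace contains our seven polynomials once they are multiplied by $u_1u_4$. \end{myproof}

For the lower bound, we return to the sequence $h(X, Y)$ of Section \ref{single}. Let $\hat u_i \in \CC(X, Y)$ be its ratios, and let $\hat\bu = (\hat u_1, \hat u_2, \hat u_3, \hat u_4)$.

\begin{lemma} \label{sol} (a) The functions $\hat u_2^k\hat u_3^lX^j$, with $k, l \in \ZZ$ and $0 \le j \le 5$, are linearly independent over $\CC$. (b) The function $X$ belongs to $\CC(\hat\bu)$. \end{lemma}

\begin{myproof} (a) We restrict to the curve $h_3 = 0$. With $Z = 8X$, it is given by $27Y = -(1 + Z)/(1 + rZ)$, and on it
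\[(1 + rZ)h_{3 + m} = (1 + rZ)(1 + 2^mZ) - 3^m(1 + Z)(1 + 2^mrZ).\]
For $m \neq 0$, the right-hand side is a quadratic in $Z$ which does not vanish at $-1/r$. Its roots are real, as their product $1/(2^mr)$ is negative.

These quadratics are pairwise coprime. Indeed, a common root of two of them would give real $X$ and $Y$ for which $1 + 2^xX + 3^xY + 6^xrXY$ has three real zeros $x$. By Descartes' rule of signs \cite[Part V, Chapter 1]{PS}, a real exponential sum has no more real zeros than there are sign changes in its coefficients, ordered by base. So $X < 0 < Y$ and $rXY < 0$, contrary to $r < 0$.

Next, set
\begin{align*}
\xi &= \hat u_2 = \frac{h_1h_3}{h_2^2}, & \eta &= \hat u_2^2\hat u_3 = \frac{h_1^2h_4}{h_2^3} & &\text{if } n = 6,\\
\xi &= \frac{1}{\hat u_2} = \frac{h_2h_3}{h_1h_4}, & \eta &= \frac{\hat u_2}{\hat u_3} = \frac{h_1h_4^2}{h_2^2h_5} & &\text{if } n = 7.
\end{align*}
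On our curve, $\xi = 0$, while $\eta$ is a quotient of two coprime sextics in $X$. So there $\eta$ takes all but finitely many values at six distinct $X$.

The Laurent monomials in $\hat u_2$ and $\hat u_3$ are the same as those in $\xi$ and $\eta$. A linear dependence would therefore give a relation $P(\xi, \eta, X) = 0$, where the polynomial $P$ has degree at most $5$ in its last variable and is not divisible by its first. Restricting to the curve, we find that $P(0, y, X)$ has six roots $X$ for all but finitely many $y$. So $P(0, y, X)$ is the zero polynomial, a contradiction.

(b) By (a), $\hat u_2$ and $\hat u_3$ are algebraically independent, and so $\CC(X, Y)$ is a finite extension of $\CC(\hat\bu)$. The smaller field contains every $\hat u_i$, by the recurrence. If $(X', Y')$ is a conjugate of $(X, Y)$ over it, then $h(X', Y')$ has the same ratios as $h(X, Y)$. So it is a rescaling of $h(X, Y)$, and over an algebraic closure we can write
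\[h_i(X', Y') = \big(AB^i + A'(-B)^i\big)h_i(X, Y).\]
We apply the independence of exponentials. Only four bases occur on the left, so one of $A$ and $A'$ vanishes, say $A'$. Then $\{B, 2B, 3B, 6B\} = \{1, 2, 3, 6\}$, and summing gives $B = 1$. Hence $A = 1$ and $X' = X$. Thus $X$ is its own only conjugate. \end{myproof}

Let $\bv^{(m)} = (v_{m + 1}, \ldots, v_{m + 4})$, viewed as a tuple of rational functions of $\ba$ and $\bv$ by means of the recurrence. We say that a function of $(\ba, \bu, \bv)$ \emph{vanishes on shifts} if the substitution $\bu = \bv^{(m)}$ makes it identically zero for every $m \in \ZZ$. For example, $U$ and $V$ vanish on shifts, by Lemma \ref{cons}.

\begin{lemma} \label{lower} There exist $C_0, \ldots, C_5 \in \CC[\bu]$ such that a combination $\sum_j \kappa_jC_j$, with $\kappa_j \in \CC[\tau]$, vanishes on shifts only if all $\kappa_j$ are zero. \end{lemma}

\begin{myproof} By Lemma \ref{sol}(b), we have $X = A(\hat\bu)/B(\hat\bu)$ for some polynomials $A$ and $B$. Put $C_j = A^jB^{5 - j}$. Expand a given combination as $\sum_{i = 1}^M \lambda_i(\ba, \bv)W_i(\bu)$, where the $W_i$ are products $u_2^ku_3^lC_j$ with distinct triples $(k, l, j)$. By Lemma \ref{sol}(a), the functions $W_i(\hat\bu)$ are linearly independent over $\CC$.

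Specialise for a moment to $\ba = \ba^\circ$ and $t = s^\circ$. Then $\bv^{(m)}$ is the value of $\hat\bu$ at $(X, Y) = (2^m, 3^m\sqrt{-1})$. By the independence of exponentials, no nonzero polynomial in $X$ and $Y$ vanishes at all of these points. So the $M$ sequences $m \mapsto W_i(\bv^{(m)})$ are linearly independent, and some $M \times M$ minor of the matrix $(W_i(\bv^{(m)}))$ is nonzero.

The same minor is then nonzero as a rational function of $\ba$ and $\bv$. Hence the equations $\sum_i \lambda_iW_i(\bv^{(m)}) = 0$, taken over all $m$, force every $\lambda_i$ to vanish, and with them every $\kappa_j$. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{two}] By Lemma \ref{scale}, we may rescale so that $s_i = t_i = 1$ for $0 \le i \le n - 5$. The seeds now consist of monomials in $\bu$ and $\bv$. So a fixed test minor of $s \times t$ becomes a rational function of $(\ba, \bu, \bv)$, regular at the point given by our twins. Let $D$ be its numerator in lowest terms. We must show that $D$ vanishes at this point.

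First, $D$ vanishes on shifts. It is enough to check this for positive $\ba$ and $\bv$, when all terms are nonzero. If $\bu = \bv^{(m)}$, then $s$ is a rescaling of the shifted sequence $i \mapsto t_{i + m}$. Up to a nonzero factor, our minor is then a test minor of $t \times t$, with all offsets increased by $m$. It is zero by Theorem \ref{one}.

Apply Lemma \ref{upper} to $D$, $C_0$, $\ldots$, $C_5$, and clear denominators. We obtain
\[u_1u_4\Big(\kappa D + \sum_j \kappa_jC_j\Big) = AU + BV,\]
where $A, B \in \CC[\ba, \bu, \bv]$, and where $\kappa, \kappa_0, \ldots, \kappa_5 \in \CC[\tau]$ are not all zero. Since $D$, $U$, and $V$ vanish on shifts, so does $\sum_j \kappa_jC_j$. By Lemma \ref{lower}, all $\kappa_j$ are zero. Thus $\kappa$ is a nonzero polynomial, and
\[u_1u_4\kappa D = AU + BV.\]
So $D$ vanishes at every solution of $U = V = 0$ with nonzero ratios and $\kappa(\tau) \neq 0$.

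It remains to see that our point is a limit of such solutions. The hypotheses of the theorem are those of Lemma \ref{cop}, because $u_{23} = s_1s_5/s_3^2$ when $n = 7$. So, at our value of $\tau$, the polynomials $U$ and $V$ have finitely many common zeros. Our point is therefore isolated in its fibre under the map $(\tau, u_1, u_4) \mapsto (\tau, U, V)$. By the open mapping theorem \cite[Chapter 5, Section 2]{GH}, a holomorphic map between spaces of equal dimension sends each neighbourhood of such a point onto a neighbourhood of its image. The latter contains points $(\tau', 0, 0)$ with $\kappa(\tau') \neq 0$, as required. \end{myproof}

\section{Higher Orders} \label{high}

The proof of Theorem \ref{one} depends on an exact balance. In even order, the analogous series over $\ZZ^m$ has $\binom{m + 3}{2}$ parameters, and the recurrence imposes $2^m$ conditions on them. For $m = 1$ and $m = 2$, the difference is $4$ and $6$, which matches the size of the seed in orders $4$ and $6$. For $m = 3$ it is $7$, one short of what order $8$ requires. So the argument does not extend as it stands to the conjectures of \cite{B} on Gale-Robinson sequences. In order $8$, it would need a dependence between the eight conditions.

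\end{document}
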